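\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\tc}{\tilde c}
\newcommand{\Sa}{S^{\mathrm a}}
\newcommand{\Sd}{S^{\mathrm d}}
\newcommand{\ma}{\mu_{\mathrm a}}
\newcommand{\md}{\mu_{\mathrm d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{The active and dormant supports of on/off super-Brownian motion}
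\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buckland and Jacobi found the range, and the dimension of the support, of the sum of the two components of on/off super-Brownian motion. We describe each component separately and at all times. Each has the full range. The dormant support increases, and for $d\ge4$ we find its exact Hausdorff measure. The active support equals the dormant support at any fixed time, and it never misses more than $\gamma/(2\tc)$ of the dormant mass, where $\gamma$ is the branching rate and $\tc$ the wake-up rate. At exceptional times its dimension takes every value between $2\wedge d$ and its typical value, and we compute the dimension of the set of times at which each value is taken.
\end{abstract}

{\small\noindent\textbf{\textit{MSC2020 subject classification:}} Primary: 60J68; Secondary: 60G17, 60G55, 60J80, 28A78}

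\section{Introduction}

On/off super-Brownian motion (ooSBM) was introduced by Blath and Jacobi \cite{BlJ} as a model for a spatial population with a seed bank. Active individuals move and branch as in super-Brownian motion (SBM) with branching rate $\gamma$, and fall dormant at rate $c$. Dormant individuals do nothing until they wake up, at rate $\tc$. Throughout we fix $d\ge1$, constants $\gamma,c,\tc>0$, and finite measures $\md,\ma$ on $\R^d$ with $\mu:=\md+\ma\ne0$.

\begin{definition}[ooSBM, see \cite{BlJ}]
An $\mathrm{ooSBM}(\gamma,c,\tc)$ started from $(\md,\ma)$ is a continuous Markov process $(D_t,A_t)_{t\ge0}$ in $\mathcal M_F(\R^d)^2$ whose transitions are given, for bounded Borel $f,g\ge0$, by
\[
\E\exp(-\ip{A_t}{f}-\ip{D_t}{g})=\exp(-\ip{\ma}{u_t}-\ip{\md}{v_t}).
\]
Here $(u,v)$ is the unique bounded nonnegative mild solution of
\begin{equation}\label{eq:evol}
\partial_tu=\tfrac12\Delta u+c(v-u)-\tfrac\gamma2u^2,\qquad \partial_tv=\tc(u-v),\qquad (u_0,v_0)=(f,g).
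\end{equation}
We call $D$ the \emph{dormant} and $A$ the \emph{active} component, and write $\Sd_t=\supp D_t$ and $\Sa_t=\supp A_t$.
\end{definition}

The range of a measure-valued process $X$ is $\Ra(X)=\bigcup_{\delta>0}\overline{\bigcup_{t\ge\delta}\supp X_t}$. We write $\norm\nu$ for the total mass of $\nu$ and $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$. We also set
\[
\kappa=\frac{2\tc}{\gamma},\qquad d_*=\dim(\supp\mu)\vee(4\wedge d),\qquad \J_t=\int_0^tA_s\,ds,\qquad \J=\J_\infty .
\]

Using their on/off Brownian snake, Buckland and Jacobi \cite[Theorems 1.8 and 1.10]{BJ} coupled ooSBM with an SBM $X$ so that $\Ra(D)\cup\Ra(A)=\supp\mu\cup\Ra(X)$. They also showed that $\Sd_t\cup\Sa_t$ increases and has dimension $d_*$. They proved monotonicity of $\Sd$ at fixed pairs of times, and predicted that both theorems hold for $D$ alone but not for $A$ alone. Our first two results confirm the prediction for $D$, and show that the range theorem holds for $A$ as well.

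\begin{theorem}[The range of each component]\label{thm:range}
There is a coupling of $(D,A)$ with an $\mathrm{SBM}(\gamma)$ $X$ started from $\mu$ such that a.s.
\[
\J=\int_0^\infty X_t\,dt\qquad\text{and}\qquad \Ra(D)=\Ra(A)=\supp\mu\cup\Ra(X).
\]
\end{theorem}

Let $\varphi_4(r)=r^4\log(1/r)\log\log\log(1/r)$, and let $\varphi_d(r)=r^4\log\log(1/r)$ for $d\ge5$.

\begin{theorem}[The dormant support]\label{thm:dormant}
Almost surely, for all $t>0$,
\[
\Sd_t=\supp\J_t=\overline{\bigcup_{0\le s\le t}\Sa_s}\qquad\text{and}\qquad\dim\Sd_t=d_* .
\]
If $d\ge4$, there is a constant $k_{d,\gamma}\in(0,\infty)$ such that a.s., for all $t>0$ and all Borel $B\subseteq\R^d\setminus\supp\mu$,
\[
\mathcal H^{\varphi_d}(\Sd_t\cap B)=k_{d,\gamma}\,\J_t(B).
\]
If $d\ge5$, the same holds, with another constant, for the packing measure with gauge $r^4(\log\log(1/r))^{-3}$.
\end{theorem}

Most of the paper concerns the active support. We measure how far it falls short of $\Sd_t$ by
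\[
\Theta_t=\kappa\,D_t(\R^d\setminus\Sa_t).
\]
As $\Sa_t\subseteq\Sd_t$ for $t>0$, the two supports agree exactly when $\Theta_t=0$. Below, $I$ always denotes a nonempty open subinterval of $(0,\infty)$.

\begin{theorem}[The active support]\label{thm:active}
Let $E\subseteq(0,\infty)$ be a deterministic Borel set.
\begin{enumerate}
\item Almost surely $\Theta_t\le\dim E$ for all $t\in E$. In particular, a.s.\ $D_t(\R^d\setminus\Sa_t)\le\gamma/(2\tc)$ for all $t>0$.
\item We have $\PP(\Sa_t=\Sd_t\text{ for all }t\in E)=1$ if and only if $\dim E=0$. If $\dim E>0$ and $d\ge2$, this probability is $0$.
\item Suppose that $d\ge2$ and that $\md$ is absolutely continuous (possibly zero). Almost surely, for all $I$ and all $\theta\in[0,1]$ with $\theta<\kappa\sup_{t\in I}\norm{D_t}$, the set $\{t\in I:\Theta_t=\theta\}$ is nonempty and has dimension $1-\theta$.
\end{enumerate}
\end{theorem}

The case $\theta=1$ shows that the constant $\gamma/(2\tc)$ is attained. By the second part, $\dim\Sa_t=d_*$ a.s.\ at each fixed $t>0$. To describe this dimension at all times, put
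\[
q_t(b)=\kappa\inf\{D_t(\R^d\setminus F):F\text{ closed},\ \dim F\le b\}.
\]

\begin{theorem}[The dimension of the active support]\label{thm:dim}
Almost surely, the following hold.
\begin{enumerate}
\item For all $t>0$ with $A_t\neq0$ we have $2\wedge d\le\dim\Sa_t\le d_*$. For all $t>0$ and $b\ge0$ with $q_t(b)>1$ we have $\dim\Sa_t>b$.
\item For all $I$ and all $b\in[2\wedge d,d_*]$,
\[
\dim\{t\in I:\dim\Sa_t=b\}=\Big(1-\inf_{t\in I}q_t(b)\Big)^+ .
\]
\end{enumerate}
\end{theorem}

For example, let $d\ge4$ and $(\md,\ma)=(0,\delta_0)$. Then $q_t(b)=\kappa\norm{D_t}$ for all $b<4$. So the active support has dimension $4$ at every time at which the dormant mass exceeds $\gamma/(2\tc)$. In any open interval in which that mass drops below $\gamma/(2\tc)$, it takes every dimension in $[2,4]$. In contrast, the support of SBM has dimension $2$ at all positive times before extinction.

Theorems \ref{thm:active} and \ref{thm:dim} rest on a description of the set $\Sa_t$ itself. In Section \ref{sec:construction} we write $A$ as a countable sum of \emph{clusters}. A cluster consists of the descendants of one individual, who has just woken up or is active at time $0$, followed until they fall dormant. Its \emph{root} is the position of that individual. The \emph{core} $C_t$ is the closed set of points each neighbourhood of which contains the roots of infinitely many clusters alive at time $t$.

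\begin{theorem}[The possible cores]\label{thm:core}
Almost surely, the following hold.
\begin{enumerate}
\item For all $t>0$, the set $\Sa_t$ is the union of $C_t$ and the supports of the living clusters, each of which has dimension $2\wedge d$. Moreover $\kappa D_t(\R^d\setminus C_t)\le1$.
\item For all $I$ and all closed sets $F\subseteq\bigcap_{t\in I}\Sd_t$,
\[
\dim\{t\in I:C_t=F\}=\Big(1-\kappa\inf_{t\in I}D_t(\R^d\setminus F)\Big)^+ .
\]
\end{enumerate}
\end{theorem}

The null set does not depend on $F$, so $F$ may be chosen with knowledge of the whole path.

\begin{remark}
Only Theorem \ref{thm:active}(3) restricts the dimension or the initial state. The restriction ensures that individual clusters cover no dormant mass, and we do not determine the level sets of $\Theta$ without it. Also, when an infimum above gives the borderline value $(1-1)^+$, we do not decide whether the set of times is empty.
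\end{remark}

\subsection{Proof idea and structure of the paper}

The active component is a subcritical SBM with immigration from the seed bank. We build it from excursions, as Pitman and Yor \cite{PY}, Shiga \cite{Sh} and Fu and Li \cite{FL} did for other immigration processes. Clusters rooted in a set $B$ and of small lifetime $\ell$ appear at rate about $\kappa D_s(B)\,\ell^{-2}ds\,d\ell$. The times at which none is alive therefore resemble a random cutout set \cite{Man,FFS} of dimension $1-\kappa D_s(B)$.

This link between immigration and covering is known. Foucart and Uribe Bravo \cite{FUB} used it for zero sets of branching processes with immigration. Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ} used it for times at which a Fleming--Viot process has finitely many types, a question for which Schmuland \cite{Sch} had found a threshold analogous to ours. The closest spatial results are those of Hong and Mytnik \cite{HM} on times at which a stable superprocess has compact support.

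We face two further difficulties. The immigration is produced by the clusters themselves, and we need a statement for uncountably many sets $F$ at once. In Section \ref{sec:construction} we embed all clusters in one homogeneous Poisson random measure, in such a way that each dyadic cube corresponds to a continuously moving interval of marks. In Section \ref{sec:cover} we prove a covering lemma for this measure which holds simultaneously for all sequences of forbidden regions. Its starting point is the classical martingale of random covering theory, see Kahane \cite{Ka}. Because the lemma is simultaneous, we can apply it path by path to regions that depend on $D$, and this removes both difficulties. We do so in Section \ref{sec:core}, where we prove Theorem \ref{thm:core}. Theorems \ref{thm:range} and \ref{thm:dormant} are proved in Section \ref{sec:range}; the exact measures are transferred from results of Le Gall \cite{LGr} and Duquesne \cite{Du} for SBM. Theorems \ref{thm:active} and \ref{thm:dim} are proved in Section \ref{sec:active}. The results of \cite{BJ} are not used in the proofs.

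\section{Construction of ooSBM from clusters}\label{sec:construction}

Let $\N^0$ be the excursion measure of $\mathrm{SBM}(\gamma)$ from the origin, see \cite[Chapter IV]{LG} or \cite[Section II.7]{Pe}. It is carried by the set $\mathcal W$ of continuous paths $w$ in $\mathcal M_F(\R^d)$ which are nonzero exactly on a bounded interval $(0,\ell(w))$. We put $w_t=0$ for $t<0$. Let $\rho(w)$ be the radius of the smallest closed ball about the origin that carries every $w_t$. We use the following known results.

\begin{proposition}[Properties of SBM]\label{prop:sbm}
Let $X$ be an $\mathrm{SBM}(\gamma)$ started from $\mu$ and let $\J^X=\int_0^\infty X_t\,dt$.
\begin{enumerate}
\item We have $\N^0(\rho>\varepsilon)<\infty$ for $\varepsilon>0$, and $\N^0(\sup_{t\le h}\norm{w_t}^2)\le4\gamma h$ for $h>0$.
\item For $\N^0$-a.e.\ $w$ and all $t\in(0,\ell(w))$, the set $\supp w_t$ has dimension $2\wedge d$, and it is Lebesgue null if $d\ge2$.
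\item Almost surely $\J^X$ is finite and $\supp\J^X=\supp\mu\cup\Ra(X)$. If $d\le3$, then $\J^X$ is a.s.\ absolutely continuous.
\item If $d\ge4$, then a.s.\ $\mathcal H^{\varphi_d}(\,\cdot\cap\Ra(X))=k_{d,\gamma}\J^X$ for a constant $k_{d,\gamma}\in(0,\infty)$. If $d\ge5$, the same holds, with another constant, for the packing measure in Theorem \ref{thm:dormant}.
\end{enumerate}
\end{proposition}

For (1) see \cite{LG}; the second bound is Doob's inequality together with $\N^0(\norm{w_h}^2)=\gamma h$. For (2) see \cite{Pe88,Pe89} and \cite[Sections III.3 and III.4]{Pe}. For (3) see \cite{DIP,LG,Su}, and for (4) see \cite{LGr,Du}.

By Dawson's Girsanov formula,
\[
\N(dw)=\exp\Big(-\frac{c^2}{2\gamma}\int_0^\infty\norm{w_t}\,dt\Big)\N^0(dw)
\]
is the excursion measure for the branching mechanism $cu+\frac\gamma2u^2$ (the damped SBM of \cite{BJ}). Since $\N\le\N^0$, parts (1) and (2) hold for $\N$ too. Let $P_t$ be the heat semigroup and $P^c_t=e^{-ct}P_t$. For $0<t_1<\dots<t_m\le T$ and bounded Borel $f_j,\phi\ge0$, the function
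\begin{equation}\label{eq:udef}
u(s,x)=\N\Big(1-\exp\Big(-\sum_{t_j>s}\ip{w_{t_j-s}}{f_j(x+\cdot)}-\int_s^T\ip{w_{t-s}}{\phi(t,x+\cdot)}\,dt\Big)\Big)
\end{equation}
solves the log-Laplace equation
\begin{equation}\label{eq:ueq}
u(s)=\sum_{t_j>s}P^c_{t_j-s}f_j+\int_s^TP^c_{t-s}\big(\phi(t)-\tfrac\gamma2u(t)^2\big)\,dt .
\end{equation}
In particular $\frac\gamma2\N(\ell>t)=c/(e^{ct}-1)$. Hence the image of $\frac\gamma2\N$ under $\ell$ has density
\begin{equation}\label{eq:n}
n(\ell)=\frac{c^2}{4\sinh^2(c\ell/2)},\qquad\text{and}\qquad \ell^{-2}-\frac{c^2}{12}\le n(\ell)\le\ell^{-2}.
\end{equation}

\begin{definition}[Clusters]\label{def:clusters}
A \emph{cluster} is a triple $(s_i,x_i,w^i)$ consisting of a birth time, a root and a path in $\mathcal W$. Its state $W^i_t$ at time $t$ is the translate of $w^i_{t-s_i}$ by $x_i$. It is \emph{alive} at $t$ if $s_i<t<s_i+\ell(w^i)$.

Generation $0$ is a Poisson random measure of clusters with intensity $\delta_0(ds)\ma(dx)\N(dw)$. Given generations $0,\dots,k$, let $A^k_t$ be the sum of $W^i_t$ over generation $k$, except that $A^0_0=\ma$, and let
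\[
D^k_t=\mathbf 1_{\{k=0\}}e^{-\tc t}\md+c\int_0^te^{-\tc(t-s)}A^k_s\,ds .
\]
Generation $k+1$ is then a Poisson random measure with intensity $\tc\,ds\,D^k_s(dx)\N(dw)$. Finally, $A=\sum_kA^k$ and $D=\sum_kD^k$.
\end{definition}

The mean measures satisfy $\E A^0_t=\ma P^c_t$ and $\E A^{k+1}_t=\tc\int_0^t(\E D^k_s)P^c_{t-s}\,ds$. Thus $\sum_{k\le m}\E(\norm{A^k_t}+\norm{D^k_t})$ has derivative $-\tc\,\E\norm{D^m_t}\le0$, and we obtain
\begin{equation}\label{eq:mean}
\E\norm{A_t}\le\norm\mu,\qquad \E A_t\text{ is absolutely continuous for }t>0 .
\end{equation}
Consequently $\norm{A_t}$ is a.s.\ locally integrable, and
\begin{equation}\label{eq:delay}
D_t=e^{-\tc t}\md+c\int_0^te^{-\tc(t-s)}A_s\,ds
\end{equation}
is continuous in total variation. The use of a delay formula of this kind, modelled on \cite{BHN}, was proposed in \cite{BlJ}.

By a \emph{cube} we mean a half-open dyadic cube of $\R^d$ of side at most $1$.

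\begin{lemma}[A single Poisson random measure]\label{lem:prm}
The clusters can be constructed together with a Poisson random measure $N$ on $(0,\infty)^2\times\mathcal W$ of intensity $ds\,dz\,\frac\gamma2\N(dw)$ so that the following hold a.s.
\begin{enumerate}
\item The clusters $(s,x,w)$ with $s>0$ correspond one-to-one to the atoms $(s,z,w)$ of $N$ with $z\le\kappa\norm{D_s}$.
\item For every cube $Q$ there are open intervals $I_Q(s)\subseteq(0,\kappa\norm{D_s})$ of length $\kappa D_s(Q)$, whose endpoints are continuous in $s$. Disjoint cubes have disjoint intervals.
\item An atom $(s,z,w)$ with $z\in I_Q(s)$ corresponds to a cluster rooted in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a measurable map such that $\Phi(\nu,\cdot)$ sends Lebesgue measure on $(0,\norm\nu)$ to $\nu$. Take Poisson random measures $N^0,N^1,\dots$ on $(0,\infty)^2\times(0,1)\times\mathcal W$ with intensity $ds\,dy\,d\xi\,\N(dw)$, and a Poisson random measure $N'$ with the intensity required of $N$. Take these and generation $0$ to be independent. We obtain generation $k+1$ by keeping the atoms of $N^k$ with $y<\tc\norm{D^k_s}$ and rooting them at $\Phi(\tc D^k_s,y)$.

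Let $\mathcal G_t$ be generated by generation $0$ and by all atoms with $s\le t$. Each $D^k$ is adapted and continuous. So the clusters with $s_i>0$, with their labels $\xi_i$, have distinct birth times and $(\mathcal G_t)$-compensator
\[
ds\;\kappa D_s(dx)\,d\xi\;\tfrac\gamma2\N(dw).
\]

Number the unit cubes by $0,1,2,\dots$, and the children of each cube by $0,\dots,2^d-1$. Let $e_k(x)$ be the number of the cube of side $2^{-k}$ containing $x$, and put $\iota(x)=\sum_{k\ge0}e_k(x)(2^d+1)^{-k}$. Then $\iota$ is a Borel injection. If $x$ is outside a cube $Q$, then $\iota(x)$ lies either below or above all of $\iota(Q)$. Give cluster $i$ the mark
\[
z_i=\kappa D_{s_i}(\{\iota<\iota(x_i)\})+\xi_i\,\kappa D_{s_i}(\{x_i\}).
\]
This map is predictable and sends $\kappa D_s(dx)\,d\xi$ to Lebesgue measure on $(0,\kappa\norm{D_s})$. Let $N$ consist of the points $(s_i,z_i,w^i)$ and the atoms of $N'$ with $z>\kappa\norm{D_s}$. Its compensator is the deterministic measure $ds\,dz\,\frac\gamma2\N(dw)$, so $N$ is Poisson by Watanabe's characterisation \cite[Theorem II.4.8]{JS}.

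Finally, let the left endpoint of $I_Q(s)$ be the $\kappa D_s$-mass of the points $x$ with $\iota(x)$ below all of $\iota(Q)$. Part (2) follows from the continuity of $D$ in total variation. A cluster rooted outside $Q$ has its mark outside $I_Q(s)$, which gives (3).
\end{proof}

Since $\norm{D_s}$ is locally bounded, a.s.\ for all $T,\varepsilon>0$
\begin{equation}\label{eq:finite}
\text{only finitely many clusters born by time $T$ have $\ell>\varepsilon$ or $\rho>\varepsilon$.}
\end{equation}

To study exceptional times we need the sum of the clusters to be continuous itself, without passing to a modification.

\begin{proposition}\label{prop:ident}
The process $(D,A)$ of Definition \ref{def:clusters} is a.s.\ continuous, and it is an $\mathrm{ooSBM}(\gamma,c,\tc)$ started from $(\md,\ma)$.
\end{proposition}

\begin{proof}
The process $A^0$ is a continuous damped SBM. For the other clusters fix $L,T\ge1$ and $h=2^{-m}$. Let $\Sigma_j$ be the sum of $\sup_t\norm{w_t}$ over the atoms of $N$ with $(j-1)h<s\le jh$, $z\le L$ and $h/2<\ell\le h$. By \eqref{eq:n} the mean number of these atoms is at most $2L$. The Cauchy--Schwarz inequality and Proposition \ref{prop:sbm}(1) therefore give
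\[
\E\Sigma_j^2\le(1+2L)\,Lh\,\tfrac\gamma2\,\N\Big(\sup_{t\le h}\norm{w_t}^2\Big)\le Ch^2 .
\]
At any time $t\le T$, the atoms with $z\le L$ and $h/2<\ell\le h$ contribute a mass of at most $2\max_{j\le T/h+1}\Sigma_j$. This has expectation at most $C\sqrt h$, which is summable in $m$. As $L$ and $T$ are arbitrary, $\sum_{s_i>0}W^i_t$ a.s.\ converges in total variation, locally uniformly in $t$. Hence $A$ is continuous.

Now fix $0<t_1<\dots<t_m=T$ and bounded Borel $f_j,g_j\ge0$. Put $u_0=0$ and
\begin{equation}\label{eq:v}
v_n(s)=\sum_{t_j>s}e^{-\tc(t_j-s)}g_j+\tc\int_s^Te^{-\tc(t-s)}u_n(t)\,dt ,
\end{equation}
and let $u_{n+1}$ be given by \eqref{eq:udef} with $\phi=cv_n$. By induction both sequences increase and are bounded at time $s$ by $\sum_{t_j>s}\norm{f_j}_\infty\vee\norm{g_j}_\infty$. Fubini's theorem gives
\[
\sum_j\ip{D^k_{t_j}}{g_j}+\tc\int_0^T\ip{D^k_t}{u_n(t)}\,dt=c\int_0^T\ip{A^k_t}{v_n(t)}\,dt+\mathbf 1_{\{k=0\}}\ip{\md}{v_n(0)} .
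\]
Using this identity and the exponential formula to integrate out generations $n,n-1,\dots,0$ in turn, we get
\[
\E\exp\Big(-\sum_{k\le n}\sum_j\big(\ip{A^k_{t_j}}{f_j}+\ip{D^k_{t_j}}{g_j}\big)\Big)=\exp\big(-\ip{\ma}{u_{n+1}(0)}-\ip{\md}{v_n(0)}\big).
\]
Let $n\to\infty$. The limits $u,v$ satisfy \eqref{eq:v}, and \eqref{eq:ueq} with $\phi=cv$. Between successive times $t_j$ these equations are the mild form of \eqref{eq:evol} with time reversed, and at $t_j$ the pair $(f_j,g_j)$ is added. Thus $(D,A)$ has the finite-dimensional distributions of ooSBM.
\end{proof}

We work with this version from now on.

\begin{lemma}\label{lem:supports}
Almost surely, for all $t>0$,
\begin{equation}\label{eq:decomp}
\Sa_t=C_t\cup\bigcup_i\supp W^i_t,\qquad \supp\J_t=\overline{\bigcup_{0\le s\le t}\Sa_s},\qquad \Sd_t=\supp\md\cup\supp\J_t .
\end{equation}
In particular $\Sd_t$ increases with $t$, and $C_t\subseteq\Sa_t\subseteq\Sd_t$.
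\end{lemma}

\begin{proof}
By \eqref{eq:finite}, every neighbourhood of a point of $C_t$ contains the support of a living cluster, while a point outside $C_t$ has a neighbourhood meeting only finitely many such supports. This gives the first identity. For open $G$ the map $s\mapsto A_s(G)$ is lower semicontinuous. Hence $\J_t(G)>0$ if and only if $A_s(G)>0$ for some $s\in[0,t]$, which gives the second. The third follows from \eqref{eq:delay}.
\end{proof}

\section{Covering results for the Poisson random measure}\label{sec:cover}

This section concerns $N$ alone. We record an atom as $(s,z,\ell)$, and call $(s,z)$ its \emph{position}, $z$ its \emph{mark} and $\ell$ its \emph{length}. The intensity is $\Lambda=ds\,dz\,n(\ell)\,d\ell$. The atom \emph{covers} $t$ if $s<t<s+\ell$. We begin with the standard first moment bound.

\begin{lemma}\label{lem:upper}
Let $E\subseteq(0,\infty)$ and $h>0$, and let $V\subseteq(0,\infty)$ be a finite union of compact intervals with Lebesgue measure $\theta>0$. Let $Z(V,h)$ be the set of times covered by no atom with mark in $V$ and length at most $h$. Then a.s.\ $\dim(E\cap Z(V,h))\le(\dim E-\theta)^+$. If $\theta>\dim E$, then a.s.\ $E\cap Z(V,h)=\emptyset$.
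\end{lemma}

\begin{proof}
The set $Z=Z(V,h)$ grows when $h$ decreases, so by countable stability we may assume $E\subseteq[2h,\infty)$. Let $Y\subseteq[h,\infty)$ be a closed interval of length $\delta<h$. The number of atoms with mark in $V$ and length at most $h$ that cover all of $Y$ is Poisson. By \eqref{eq:n} its mean is
\[
\theta\int_\delta^h(\ell-\delta)n(\ell)\,d\ell\ge\theta\log(1/\delta)-C .
\]
Hence $\PP(Y\cap Z\ne\emptyset)\le C\delta^\theta$. Let $a>\dim E$ with $a\ge\theta$. For each large $k$, cover $E$ by such intervals with $\sum|Y|^a\le2^{-k}$. The sum of $|Y|^{a-\theta}$ over the intervals meeting $Z$ has mean at most $C2^{-k}$, so it tends to $0$ a.s. This proves the first claim, and the choice $a=\theta$ proves the second.
\end{proof}

The next lemma finds times at which the covering atoms avoid prescribed regions and come close to every other position.

\begin{lemma}[Simultaneous covering lemma]\label{lem:select}
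Let $0\le\beta<\alpha\le1$. Let $\sigma$ be a probability measure with compact support in $(0,\infty)$ such that $\sigma(Y)\le C|Y|^\alpha$ for all intervals $Y$. Call a compact set $U\subseteq[0,\infty)^2$ \emph{thin} if every section $\{z:(s,z)\in U\}$ has Lebesgue measure less than $\alpha-\beta$.

Almost surely the following holds. For every $L>0$, every sequence $(U_k)_{k\ge1}$ of thin sets and every sequence $\varepsilon_k>0$, there are numbers $h_k\downarrow0$ and a nonempty set $\mathcal T\subseteq\supp\sigma$, with $\dim\mathcal T\ge\beta$, such that each $t\in\mathcal T$ satisfies:
\begin{itemize}
\item[(a)] for every $k$, no atom with position in $U_k$ and length in $(h_{k+1},h_k]$ covers $t$;
\item[(b)] for all large $k$, every point of $\{t\}\times[0,L]$ is at distance less than $\varepsilon_k$ from $U_k$ or from the position of an atom covering $t$.
\end{itemize}
\end{lemma}

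\begin{proof}
Let $H$ be the Sobolev space $H^{(\beta-1)/2}(\R)$ if $\beta>0$, and $H^{-1}(\R)$ if $\beta=0$. For positive measures in $H$ and their differences,
\[
\norm\nu_H^2=\iint g(t-t')\,\nu(dt)\nu(dt'),
\]
where the Bessel kernel $g(t)$ is comparable to $|t|^{-\beta}$ on bounded sets. The positive measures on $\supp\sigma$ that belong to $H$ form a closed subset of $H$, on which norm convergence implies weak convergence. A Borel set charged by one of them has dimension at least $\beta$. Since $\beta<\alpha$, we have $\sigma\in H$.

\emph{Step 1: countably many random measures.} A \emph{block} is a thin finite union of closed dyadic squares. A \emph{rule} is a list $R=(K_1,h_1;\dots;K_k,h_k)$, $k\ge0$, of blocks $K_j$ and integer powers of two $1\ge h_1>\dots>h_k$. It \emph{forbids} the triples $(s,z,\ell)$ with $(s,z)\in K_j$ and $h_{j+1}<\ell\le h_j$ for some $j\le k$, where $h_{k+1}=0$. There are countably many rules. Let $\theta<\alpha-\beta$ be the largest measure of a section of a block of $R$, with $\theta=0$ for the empty rule.

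Let $\Gamma_h(t)$ be the set of forbidden triples with $\ell>h$ that cover $t$, and put
\[
f_h(t)=e^{\Lambda(\Gamma_h(t))}\mathbf 1_{\{N(\Gamma_h(t))=0\}},\qquad \sigma^R_h(dt)=f_h(t)\,\sigma(dt).
\]
For $h'\le h\le1$ we have $\E[f_h(t)f_{h'}(t')]=\exp\Lambda(\Gamma_h(t)\cap\Gamma_h(t'))$. Therefore
\[
\E\big[(f_{h'}-f_h)(t)\,(f_{h'}-f_h)(t')\big]=e^{\Lambda(\Gamma_{h'}(t)\cap\Gamma_{h'}(t'))}-e^{\Lambda(\Gamma_h(t)\cap\Gamma_h(t'))}.
\]
This vanishes if $|t-t'|\ge h$. Otherwise it is at most $|t-t'|^{-\theta}$, because by \eqref{eq:n}
\[
\Lambda(\Gamma_{h'}(t)\cap\Gamma_{h'}(t'))\le\theta\int_{|t-t'|}^1\ell\,n(\ell)\,d\ell\le\theta\log\frac1{|t-t'|}.
\]
It follows that
\begin{equation}\label{eq:L2}
\E\norm{\sigma^R_{h'}-\sigma^R_h}_H^2\le C\iint_{|t-t'|<h}|t-t'|^{-\beta-\theta}\,\sigma(dt)\sigma(dt')\le Ch^{\alpha-\beta-\theta},
\end{equation}
where the constant depends on $R$ only through $\theta$. So $\sigma^R_{2^{-m}}$ converges in $H$, a.s.\ and in mean square, to a measure $\sigma^R$. This measure is a function of the forbidden atoms, and it is carried by the closed set of times that they do not cover. The empty rule gives $\sigma$.

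\emph{Step 2: two almost sure properties.} Almost surely the following hold for all rules $R$.
\begin{itemize}
\item[(P1)] For every block $K$, the extended rules $R^m=(R;K,2^{-m})$ satisfy $\sigma^{R^m}\to\sigma^R$ in $H$ as $m\to\infty$.
\item[(P2)] If $K_k$ is the last block of $R$, then for $\sigma^R$-a.e.\ $t$, every point $(t,z)\notin K_k$ with $z\ge0$ is a limit of positions of atoms covering $t$.
\end{itemize}
For (P1), note that $\sigma^{R^m}_{2^{-m}}=\sigma^R_{2^{-m}}$. By \eqref{eq:L2}, applied to both rules, $\E\norm{\sigma^{R^m}-\sigma^R}_H^2$ is summable in $m$.

For (P2), let $V_1\times V_2\subseteq(0,\infty)^2$ be an open rational rectangle disjoint from $K_k$. The atoms with position in this rectangle and length at most $h_k$ are not forbidden, so they are independent of $\sigma^R$. A fixed $t\in V_1$ is a.s.\ covered by one of them, since $\int_0^1\ell\,n(\ell)\,d\ell=\infty$. By Fubini's theorem the same is a.s.\ true for $\sigma^R$-a.e.\ $t\in V_1$. Taking all such rectangles gives (P2).

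\emph{Step 3: a pathwise induction.} Fix an outcome for which the conclusions of Steps 1 and 2 hold for all rules. Let $L$, $(U_k)$ and $(\varepsilon_k)$ be given.

There is a block $K_k\supseteq U_k$ all of whose points are at distance less than $\varepsilon_k$ from $U_k$. Indeed, consider the union of the closed dyadic squares of side $2^{-j}$ in $[0,\infty)^2$ that meet $U_k$. The set of $s$ at which its section has measure at least $\alpha-\beta$ is compact. These sets decrease to the empty set as $j\to\infty$, so they are empty for large $j$.

Let $O_k$ be the set of times $t$ that satisfy the condition in (b) for the index $k$. It is open, because $[0,L]$ is compact and each atom covers an open interval. By (P2), $\sigma^R(O_k^c)=0$ for every rule $R$ with last block $K_k$.

We now choose $h_1>h_2>\cdots$ and continuous functions $\chi_k:\R\to[0,1]$ with $\chi_k=1$ outside $O_k$. Writing $\sigma_k$ for the measure of the rule $(K_1,h_1;\dots;K_k,h_k)$, and $\sigma_0=\sigma$, we require
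\begin{equation}\label{eq:induct}
\norm{\sigma_k-\sigma_{k-1}}_H<2^{-k},\qquad\sigma_k(\R)>\tfrac12,\qquad\ip{\sigma_k}{\chi_j}<2^{-j}\quad(j\le k).
\end{equation}
Suppose this has been done up to $k-1$. By (P1), any sufficiently small power of two $h_k$ gives the first two inequalities, and the third for $j<k$. Since $\sigma_k$ is carried by the open set $O_k$, we can then choose $\chi_k$.

The measures $\sigma_k$ converge in $H$ to a measure $\sigma_\infty$ of mass at least $1/2$. For $m>k$, the measure $\sigma_m$ is carried by the closed set of times that satisfy (a) for the index $k$. Hence so is $\sigma_\infty$. Moreover $\sigma_\infty(O_k^c)\le2^{-k}$ by \eqref{eq:induct}, so (b) holds for $\sigma_\infty$-a.e.\ $t$ by the Borel--Cantelli lemma. The set $\mathcal T$ of $t\in\supp\sigma$ satisfying (a) and (b) thus carries a nonzero measure in $H$.
\end{proof}

\section{Identification of the cores}\label{sec:core}

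We now transfer the two covering lemmas to ooSBM by means of the intervals $I_Q(s)$.

\begin{proposition}\label{prop:upper}
Let $E\subseteq(0,\infty)$. Almost surely, for all $\theta\ge0$, the set $\{t\in E:\kappa D_t(\R^d\setminus C_t)\ge\theta\}$ has dimension at most $(\dim E-\theta)^+$, and it is empty if $\theta>\dim E$. The same holds for its subset $\{t\in E:\Theta_t\ge\theta\}$.
\end{proposition}

\begin{proof}
Suppose that $\kappa D_t(\R^d\setminus C_t)>\theta'>0$. There are finitely many disjoint cubes $Q$, with closures outside $C_t$, whose total $\kappa D_t$-mass exceeds $\theta'$. By compactness only finitely many clusters alive at $t$ are rooted in them. Choose a finite union $V\subseteq\bigcup_QI_Q(t)$ of compact rational intervals with measure greater than $\theta'$. By continuity, $V\subseteq\bigcup_QI_Q(s)$ for all $s$ near $t$. By Lemma \ref{lem:prm}(3), only finitely many atoms with such $s$ and with mark in $V$ cover $t$. Hence $t\in Z(V,1/m)$ for some integer $m$. Now apply Lemma \ref{lem:upper} to the countably many pairs $(V,1/m)$ and let $\theta'\uparrow\theta$.
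\end{proof}

In the other direction we can prescribe the core, and the target may move with time. For $F\subseteq\R\times\R^d$ we write $F_t=\{x:(t,x)\in F\}$, and we put $\dist(x,\emptyset)=\infty$.

\begin{proposition}\label{prop:lower}
Let $\alpha\in(0,1]$, and let $\sigma$ be a measure on $(0,\infty)$ with $\sigma(Y)\le C|Y|^\alpha$ for all intervals $Y$. Almost surely the following holds. Let $\beta\in[0,\alpha)$ be rational, let $0<r<r'$ satisfy $\sigma((r,r'))>0$, and let $F\subseteq[r,r']\times\R^d$ be closed. Suppose that, for all $t\in[r,r']$ and $\delta>0$,
\begin{equation}\label{eq:hyp}
F_t\subseteq\Sd_t\qquad\text{and}\qquad\kappa D_t(\{x:\dist(x,F_t)\ge\delta\})<\alpha-\beta .
\end{equation}
Then $\{t\in(r,r')\cap\supp\sigma:C_t=F_t\}$ is nonempty and has dimension at least $\beta$.
\end{proposition}

\begin{proof}
We work on the event that Lemma \ref{lem:select} holds for all rational $\beta$ and all normalised restrictions of $\sigma$ to compact rational intervals of positive measure. Choose such an interval inside $(r,r')$, and put $L=\kappa\max_{[r,r']}\norm{D_s}$. For a cube $Q$ of side $2^{-k}$ define the open set
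\[
B_Q=\{(s,z):s>0,\ z\in I_Q(s),\ \dist(\{s\}\times Q,F)<2^{-k}\}.
\]
Let $U_k$ be the compact set obtained by removing all these $B_Q$ from $\{(s,z):r\le s\le r',\ 0\le z\le\kappa\norm{D_s}\}$. By Lemma \ref{lem:prm}(2), its section at $s\in[r,r']$ has measure at most $\kappa D_s(\{x:\dist(x,F_s)\ge2^{-k}\})$. So $U_k$ is thin.

We next choose $\varepsilon_k$. Let $(t,x)\in F$. As $x\in\Sd_t$, there is a cube $Q$ of side $2^{-k}$ with $\dist(x,Q)<2^{-k}$ and $D_t(Q)>0$. Then $B_Q$ contains a point $(t,z)$ with $z\in[0,L]$. Since $B_Q$ is open, there is $\varepsilon>0$ such that, for all $(t',x')$ near $(t,x)$,
\begin{equation}\label{eq:disc}
\dist(x',Q)<2^{-k}\quad\text{and}\quad B_Q\text{ contains the open disc of radius $\varepsilon$ about }(t',z).
\end{equation}
By compactness there is $\varepsilon_k\in(0,2^{-k})$ such that every $(t',x')\in F$ with $|x'|\le k$ satisfies \eqref{eq:disc} with $\varepsilon=\varepsilon_k$, for some $Q$ of side $2^{-k}$ and some $z\in[0,L]$.

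Take $(h_k)$ and $\mathcal T$ from Lemma \ref{lem:select}, and let $t\in\mathcal T$. We show that $C_t=F_t$.

Let $x\in F_t$, let $k$ be large, and take $Q$ and $z$ as above for the point $(t,x)$. Then $(t,z)$ is at distance at least $\varepsilon_k$ from $U_k$. By (b), some atom covering $t$ has its position in the disc of radius $\varepsilon_k$ about $(t,z)$, and hence in $B_Q$. It corresponds to a cluster that is alive at $t$, born after $t-2^{-k}$ and rooted in $Q$. Letting $k\to\infty$ gives infinitely many living clusters whose roots tend to $x$. Thus $x\in C_t$.

Conversely, let $x\in C_t$, and take a sequence of distinct clusters alive at $t$ with roots $x_i\to x$. By \eqref{eq:finite} their lengths tend to $0$, so $s_i\to t$. For large $i$ we thus have $s_i\in(r,r')$, and the length lies in $(h_{k_i+1},h_{k_i}]$ for some $k_i\to\infty$. By (a), the position of the corresponding atom is not in $U_{k_i}$. It therefore lies in $B_Q$ for a cube $Q$ of side $2^{-k_i}$, and $x_i\in Q$. Hence $\dist((s_i,x_i),F)\le(1+\sqrt d)2^{-k_i}$. As $F$ is closed, $x\in F_t$.
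\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Part (1) follows from Lemma \ref{lem:supports}, Proposition \ref{prop:sbm}(2) and Proposition \ref{prop:upper} with $E=(0,\infty)$. The last of these also gives the upper bound in (2).

For the lower bound, let $\beta\ge0$ be rational with $\kappa D_r(\R^d\setminus F)<1-\beta$ for some $r\in I$. By continuity this inequality persists on some $[r,r']\subseteq I$. Apply Proposition \ref{prop:lower} to $[r,r']\times F$, with $\sigma$ equal to Lebesgue measure and $\alpha=1$.
\end{proof}

\section{Range coupling and dormant support results}\label{sec:range}

Proposition \ref{prop:upper}, with $E$ the set of positive rationals, shows that a.s.
\begin{equation}\label{eq:rational}
\Sa_r=\Sd_r\qquad\text{for all rational }r>0 .
\end{equation}
Together with Lemma \ref{lem:supports} this gives $\supp\md\subseteq\supp\J_t$. Hence a.s.
\begin{equation}\label{eq:SJ}
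\Sd_t=\supp\J_t\supseteq\supp\mu\qquad\text{for all }t>0 .
\end{equation}

The next lemma says that dormancy does not change the total active occupation measure. This is also the idea behind the coupling in \cite{BJ}.

\begin{lemma}\label{lem:occupation}
The random measure $\J$ has the law of $\J^X$, where $X$ is an $\mathrm{SBM}(\gamma)$ started from $\mu$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded and Borel, and put $M=(2\norm f_\infty/\gamma)^{1/2}$ and $G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$. Define $u_0=0$ and
\[
u_{n+1}(x)=\N\Big(1-\exp\Big(-\int_0^\infty\ip{w_t}{(f+cu_n)(x+\cdot)}\,dt\Big)\Big).
\]
Letting $T\to\infty$ in \eqref{eq:ueq} gives $u_{n+1}=G_c(f+cu_n-\frac\gamma2u_{n+1}^2)$. The sequence $u_n$ increases. It is bounded by $M$, because replacing $f+cu_n$ by the constant $\frac\gamma2M^2+cM$ produces the value $M$. So its limit $u$ solves
\begin{equation}\label{eq:resolvent}
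u=G_c\big(f+cu-\tfrac\gamma2u^2\big),\qquad0\le u\le M .
\end{equation}
We have $\tc\int_0^\infty D^k_t\,dt=c\int_0^\infty A^k_t\,dt+\mathbf 1_{\{k=0\}}\md$. Integrating out the generations as in Proposition \ref{prop:ident} yields
\[
\E e^{-\ip\J f}=\lim_{n\to\infty}\exp(-\ip{\ma}{u_{n+1}}-\ip{\md}{u_n})=e^{-\ip\mu u}.
\]

For SBM we have $\E e^{-\ip{\J^X}f}=e^{-\ip\mu{\bar u}}$, where $\bar u\le M$ is the increasing limit of the mild solution of $\partial_t\bar u_t=\frac12\Delta\bar u_t+f-\frac\gamma2\bar u_t^2$ with $\bar u_0=0$. Writing this equation with the semigroup $P^c_t$ and letting $t\to\infty$ shows that $\bar u$ also solves \eqref{eq:resolvent}.

By the resolvent identity, \eqref{eq:resolvent} remains true when $c$ is replaced by any $\lambda>\gamma M$. Then $\delta=|u-\bar u|\le u+\bar u$ satisfies
\[
\delta\le G_\lambda\big(\lambda\delta-\tfrac\gamma2\delta^2\big)\le\norm\delta_\infty-\tfrac\gamma{2\lambda}\norm\delta_\infty^2 .
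\]
Thus $u=\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
By Lemma \ref{lem:occupation} we may sample $X$ from its conditional law given $\J^X=\J$. By Lemma \ref{lem:supports}, \eqref{eq:rational} and \eqref{eq:SJ}, for every $\delta>0$
\[
\overline{\bigcup_{t\ge\delta}\Sa_t}=\overline{\bigcup_{t\ge\delta}\Sd_t}=\supp\J .
\]
The result follows from Proposition \ref{prop:sbm}(3).
\end{proof}

By this coupling and Proposition \ref{prop:sbm}(3) and (4), a.s.
\begin{equation}\label{eq:Jnull}
\text{$\J$ is absolutely continuous if $d\le3$, and it charges no set of dimension less than $4\wedge d$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dormant}]
The identities between sets are contained in \eqref{eq:decomp} and \eqref{eq:SJ}. The set $\Sd_t$ contains $\supp\mu$ and carries $\J_t\ne0$, so $\dim\Sd_t\ge d_*$ by \eqref{eq:Jnull}. It is contained in $\supp\mu\cup\Ra(X)$, so $\dim\Sd_t\le d_*$.

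Now let $d\ge4$. By Proposition \ref{prop:sbm}(4), $\Ra(X)$ is Lebesgue null, and so is each set $\Sd_r\setminus\supp\mu$. The Markov property at time $r$ and \eqref{eq:mean} show that a.s.
\[
\int_r^\infty A_s(\Sd_r\setminus\supp\mu)\,ds=0\qquad\text{for all rational }r>0 .
\]
Let $t>0$ and let $B$ be a Borel set disjoint from $\supp\mu$. For every rational $r>t$ we get
\[
\J_t(B)\le\J(\Sd_t\cap B)\le\J_t(B)+\int_t^r\norm{A_s}\,ds .
\]
Letting $r\downarrow t$ gives $\J(\Sd_t\cap B)=\J_t(B)$. Since $\Sd_t\cap B\subseteq\Ra(X)$, Proposition \ref{prop:sbm}(4) completes the proof.
\end{proof}

\section{Support properties of the active component}\label{sec:active}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
If $A_t\ne0$, then $\Sa_t$ contains the support of a living cluster and is contained in $\Sd_t$. This gives the bounds in (1). If $\dim\Sa_t\le b$, then $\Theta_t\ge q_t(b)$. So the rest of (1) and the upper bound in (2) follow from Proposition \ref{prop:upper}.

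For the lower bound, let $\varepsilon>0$. Choose $r\in I$ and a closed set $F'$ with $\dim F'\le b$ and
\[
\kappa D_r(\R^d\setminus F')<\inf_{t\in I}q_t(b)+\varepsilon .
\]
There is a closed set $F''\subseteq\Sd_r$ of dimension exactly $b$. For $b=d_*$ take $\Sd_r$ itself. For $b<d_*$ take a compact subset of positive and finite $\mathcal H^b$-measure, see \cite[Chapter 8]{Mat}. Put $F=(F'\cap\Sd_r)\cup F''$. Since $b\ge2\wedge d$, Theorem \ref{thm:core}(1) shows that $\dim\Sa_t=b$ whenever $C_t=F$. By Theorem \ref{thm:core}(2) on $I\cap(r,\infty)$ and the continuity of $D$, these times have dimension at least $1-\inf_{t\in I}q_t(b)-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:active}]
Part (1) is contained in Proposition \ref{prop:upper}, and it gives (2) when $\dim E=0$. For the remaining claims, note that by Proposition \ref{prop:sbm}(2), \eqref{eq:decomp} and \eqref{eq:Jnull}, a.s.
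\begin{equation}\label{eq:clusternull}
\text{if $d\ge2$, then $\Sa_t\setminus C_t$ is Lebesgue null and $\J$-null for all $t>0$.}
\end{equation}
If $\dim E>0$, Frostman's lemma \cite[Theorem 8.8]{Mat} provides $\alpha>0$ and a probability measure $\sigma$, with compact support in $E$, such that $\sigma(Y)\le C|Y|^\alpha$ for all intervals $Y$.

\emph{Part (2) for $\dim E>0$ and $d\ge2$.} Fix $t_0\in\supp\sigma$. The set $\Sd_{t_0/2}$ is uncountable, so it meets an open ball $B$ with $\kappa(\md+c\J)(B)<\alpha/2$. Choose $t_0/2<r<t_0<r'$ with $\kappa c\int_r^{r'}\norm{A_s}\,ds<\alpha/2$. By \eqref{eq:delay}, the constant family $F_t=\Sd_r\setminus B$ satisfies \eqref{eq:hyp} with $\beta=0$. Hence there is $t\in E\cap(r,r')$ with $C_t\cap B=\emptyset$. Then $\J(\Sa_t\cap B)=0$ by \eqref{eq:clusternull}, whereas $\J(\Sd_t\cap B)\ge\J_t(B)>0$ by \eqref{eq:SJ}. So $\Sa_t\ne\Sd_t$.

\emph{Part (2) for $\dim E>0$ and $d=1$.} Choose $r,r'>0$ with $\supp\sigma\subseteq[2r,r']$, and put $E'=\supp\sigma-r$. We first find $\varepsilon_0>0$ such that, for every initial state of total mass at most $\varepsilon_0$,
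\begin{equation}\label{eq:zero}
\PP(A_t=0\text{ for some }t\in E')>0 .
\end{equation}
Apply Lemma \ref{lem:select} to the shifted measure, with $\beta=0$ and $U_k=U=[0,r']\times[0,\alpha/2]$. For some deterministic $h>0$, with positive probability a point of $E'$ is covered by no atom with position in $U$ and length at most $h$. Independently, and with positive probability, no atom with position in $U$ is longer than $h$. So with a probability $p>0$ that does not depend on the initial state, some $t\in E'$ is covered by no atom of mark at most $\alpha/2$. For this $t$ we have $A_t=0$, unless a cluster of generation $0$ is alive at time $r$ or $\kappa\sup_{s\le r'}\norm{D_s}>\alpha/2$. By \eqref{eq:n}, \eqref{eq:mean} and \eqref{eq:delay}, these two events have probability at most $C\norm\mu$. This proves \eqref{eq:zero}.

We return to the given initial state. As $\Sd_r$ is uncountable, there are rational $x$ and $\eta>0$ such that, with positive probability,
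\[
D_r(B(x,\eta))>0\qquad\text{and}\qquad(D_r+A_r)(B(x,2\eta))\le\varepsilon_0 .
\]
Condition on such a state at time $r$. By the Markov and branching properties, the future is distributed as the sum of two independent ooSBMs, started from the mass inside and outside $B(x,2\eta)$. The first satisfies \eqref{eq:zero}. If the second has initial mass $m$, then by Theorem \ref{thm:range} its range avoids $B(x,\eta)$ with probability at least $\exp(-m\N^0(\rho>\eta))>0$. Hence with positive probability there is $t\in E$ such that $B(x,\eta)$ meets $\Sd_t$ but not $\Sa_t$.

\emph{Part (3).} The upper bound on the dimension is Proposition \ref{prop:upper}. By part (1) and Fubini's theorem, a.s.\ $\Theta_t=0$ for Lebesgue-a.e.\ $t$, which settles the case $\theta=0$. By \eqref{eq:delay}, \eqref{eq:clusternull} and the assumption on $\md$, we have $\Theta_t=\kappa D_t(\R^d\setminus C_t)$ for all $t>0$.

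The finite measure $\nu=\md+\J$ has no atoms. By Fubini's theorem, $\{(x,y):(x-y)\cdot e=0\}$ is $\nu\otimes\nu$-null for a.e.\ unit vector $e$. Fix such an $e$. Every hyperplane orthogonal to $e$ is then $D_t$-null for all $t$.

Let $0<\theta\le1$, and let $r\in I$ satisfy $\kappa\norm{D_r}>\theta$. Put
\[
F^a=\{x\in\Sd_r:x\cdot e\le a\},\qquad m(t,a)=\kappa D_t(\R^d\setminus F^a).
\]
The function $m$ is jointly continuous and nonincreasing in $a$, and $m(r,\cdot)$ runs from $\kappa\norm{D_r}$ to $0$. Choose $a_0$ and $a_1$ with $m(r,a_0)>\theta>m(r,a_1)>0$, and then $y\in\Sd_r$ with $y\cdot e>a_1$. Choose $r'>r$ in $I$ such that $m(t,a_0)>\theta>m(t,a_1)$ for all $t\in[r,r']$. For these $t$ define
\[
a(t)=\max\{a:m(t,a)\ge\theta\}\in(a_0,a_1),\qquad F_t=F^{a(t)}\cup\{y\}.
\]
A point $x\in\Sd_r$ lies in $F^{a(t)}$ exactly when $m(t,x\cdot e)\ge\theta$. So the sets $F_t$ are the sections of a closed subset of $[r,r']\times\R^d$. Moreover $\kappa D_t(\R^d\setminus F_t)=\theta$, and every neighbourhood of $y$ contains positive $D_t$-mass outside $F_t$. Thus \eqref{eq:hyp} holds with $\alpha=1$ for every rational $\beta\in[0,1-\theta]$, including $\beta=0$ when $\theta=1$. By Proposition \ref{prop:lower} with Lebesgue measure, the set of $t\in(r,r')$ with $C_t=F_t$ is nonempty and has dimension at least $1-\theta$. At each of these times $\Theta_t=\theta$.
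\end{proof}

\end{document}
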